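\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}{\tilde{\ell}}

\begin{document}

\title{\sc\Large Semiparametrics via parametrics, beyond contiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Lee, Stoltenberg and Mykland showed that efficiency under a growing parametric
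approximation carries over to the semiparametric model, provided the likelihood
ratio of the two laws has a suitable local expansion. This requires an
approximation error of order $n^{-1/2}$, and efficiency in the growing model has
to be established separately. We strengthen their theorem in two steps. For an
arbitrary estimator, we replace the expansion by one-sided contiguity and give a
necessary and sufficient condition for efficiency. For analytic likelihoods and
stable sieves, we remove both contiguity and the hypothesis of efficiency in the
growing model. An explicit weighted sum of subsample maximum likelihood
estimators then obeys the same criterion, with approximation error
$o(n^{-1/4})$ and, for cellwise sieves, with $o(n/\log^3n)$ parameters. In
partially linear generalised linear models with a $d$-dimensional covariate, this
gives one estimator that is efficient at every H\"older smoothness $s>d/4$. For
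the logistic model we prove that at $s\le d/4$ no estimator is uniformly
efficient.

\bigskip\noindent
\textit{MSC2020 subject classifications}: Primary 62G20, 62E20; secondary 62F40, 62G05.
\end{abstract}

\section{Introduction}
A natural way to estimate the Euclidean parameter of a semiparametric model is to
replace the nuisance function by a parametric one with $k$ coefficients, and to
let $k$ grow with the sample size $n$. \citet{LSM}, henceforth LSM, justify this
by a change of measure. Their Theorem~4.1 starts from an estimator that is
asymptotically linear and efficient under the approximating law. It concludes
that the estimator is best regular in the semiparametric model, provided the
efficient scores converge and the log-likelihood ratio of the two laws is
asymptotically normal, with a score orthogonal to the efficient score.

The hypotheses of that theorem pull in opposite directions. Contiguity requires a
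Hellinger approximation error of order $n^{-1/2}$, so $k$ must be large.
Asymptotic linearity of the maximum likelihood estimator (MLE) in a nonlinear
model generally requires $k=o(\sqrt n)$ \citep{Portnoy,Lin}. An $s$-smooth
function of $d$ variables has approximation error $k^{-s/d}$, so the two
requirements are compatible only for $s>d$. Conventional sieve theory
\citep{Shen,Chen} needs a nuisance rate $o(n^{-1/4})$, which corresponds to
$s>d/2$.

Our main result, Theorem~\ref{thm:main}, contains the theorem of LSM and reaches
$s>d/4$. Its first part finds the exact bias incurred by the change of measure
under contiguity alone. Its second part shows that, for analytic likelihoods, the
same expansion holds without contiguity and without assuming asymptotic
linearity, once the MLE is extrapolated over subsample sizes. In partially linear
generalised linear models the resulting estimator uses no knowledge of $s$, no
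preliminary estimator and no smoothness of the covariate density
(Theorem~\ref{thm:glm}). In the logistic model the condition $s>d/4$ is also
necessary, even when the least favourable direction is constant
(Theorem~\ref{thm:lower}).

Combining estimators from different sample sizes is the generalised jackknife of
\citet{Schucany}; see \citet{Dhaene} for panel data, and \citet{JiaoHan} and
\citet{Kolt} for higher-order versions in functional estimation. With growing
dimension, \citet{CJM} justify the ordinary jackknife for $k=O(\sqrt n)$, and
\citet{Lin} do so for Z-estimators when $k$ is of smaller polynomial order than
$n^{2/3}$. The closest result in terms of dimension is that of \citet{CK}, who use
cross-fitted Taylor corrections of order $\log n$ and allow $k\log^2n=o(n)$ for
analytic functionals of a mean in a Banach space. Their bounds measure the
derivatives of the functional and the weak variance of the data in the same norm.
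For a nonlinear sieve likelihood the higher derivatives are bounded in the
supremum norm but not, in general, in $L_2$. In the supremum norm the weak
variance is of order $k$, and their bounds again call for $k=o(\sqrt n)$. We avoid
this loss by using the symmetry of the Hessian to bound the influence function
pointwise, and then applying the Efron--Stein inequality.

The threshold $d/4$ is familiar from integral functionals of a density
\citep{BR,BM}. Higher-order influence functions attain it for doubly robust
functionals \citep{Robins08,Liu}, and have recently been developed for quantile
and other implicitly defined treatment effects \citep{Zhang}. \citet{BJW} and
\citet{BJNW} construct estimating equations that are orthogonal to any fixed order
with respect to finite-dimensional nuisance parameters. We know of no earlier
efficiency theorem for general nonlinear sieve likelihoods with $k$ within a
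logarithmic factor of $n$, and none that reaches $d/4$ in the partially linear
logistic model.

Section~\ref{sec:setup} defines the estimator and Section~\ref{sec:ass} lists the
assumptions. The main theorem is in Section~\ref{sec:main}, and the analysis of
the estimator in Section~\ref{sec:mle}. Section~\ref{sec:app} treats the
applications, and Section~\ref{sec:concl} concludes. The remaining proofs are in
the appendices.

\section{General setup and the extrapolated estimator}\label{sec:setup}
The observations $X_1,\dots,X_n$ are i.i.d.\ from $P_0=P_{\theta_0,\eta_0}$, a
member of a model $\mathcal P=\{P_{\theta,\eta}\}$ dominated by $\mu$, where
$\theta\in\R^p$ and $p$ is fixed. We write $\nu f=\int f\,\dd\nu$, let $\PP_N$ be the
empirical measure of $N$ observations, and put $\G_N=\sqrt N(\PP_N-P_0)$.
Throughout, $|\cdot|$ is the maximum norm of a vector and the induced norm of a
matrix. The letter $C$ denotes constants that do not depend on $n$.

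At sample size $n$ the nuisance is restricted to a family $\eta_\gamma$ with
$\gamma\in\R^k$. This gives a parametric model $\mathcal P_m$ with parameter
$\psi=(\theta,\gamma)$. Both $m=m_n$ and $k=k_{m_n}$ depend on $n$. Let $P_m$ be
the member with parameter $\psi_m=(\theta_0,\gamma_0)$, chosen to approximate
$P_0$, and let $p_m$ and $p_0$ be the two densities. Write $l(x;\psi)$ for the log
density in $\mathcal P_m$, up to a term free of $\psi$, and $i_m$ for the Fisher
information at $\psi_m$, partitioned according to $(\theta,\gamma)$. The efficient
score and information in $\mathcal P_m$ are
\[
\tl_m=\nabla_\theta l(\psi_m)-i_{m,01}i_{m,11}^{-1}\nabla_\gamma l(\psi_m),
\qquad J_m=P_m\tl_m\tl_m^\tr .
\]
Thus $P_m\tl_m=0$, and $J_m^{-1}\tl_m$ consists of the first $p$ coordinates of
$i_m^{-1}\nabla l(\psi_m)$. The hypothesis that LSM place on an estimator
$T_n$ is
\begin{equation}\label{eq:linear}
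\sqrt n(T_n-\theta_0)=\sqrt n\,\PP_nJ_m^{-1}\tl_m+o_{P_m^n}(1).
\end{equation}

We now define our estimator. Put $r=\lceil\frac14\log n\rceil$, and let $n'$ be the
largest multiple of $\mathrm{lcm}(1,\dots,r)^2$ not exceeding $n$. Since
$\mathrm{lcm}(1,\dots,r)\le3^r$ \citep{Hanson}, we have $n-n'\le9^r=o(n)$. For
$j=1,\dots,r$, split the first $n'$ observations into $j^2$ consecutive blocks of
size $n'/j^2$. Fit \emph{the same} model $\mathcal P_m$ to each block, and let
$\bar\theta_j$ be the average of the $j^2$ estimates of $\theta$. The
\emph{extrapolated sieve MLE} is
\begin{equation}\label{eq:est}
\widehat\theta_n=\sum_{j=1}^rw_j\bar\theta_j,\qquad
w_j=2(-1)^{j-1}\binom{2r}{r+j}\Big/\binom{2r}{r}.
\end{equation}
If $l(x;\cdot)$ is concave on a convex parameter set, fitting means maximising the
likelihood. Otherwise we suppose that a pilot estimator $\tilde\psi$ with
$|\tilde\psi-\psi_m|=o_{P_0}(1)$ is available, and take the root of the likelihood
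equation nearest to it. Where a fit is undefined, set it to zero.

The weights satisfy
\begin{equation}\label{eq:weights}
\sum_jw_j=1,\qquad \sum_jw_jj^{2a}=0\quad(1\le a<r),\qquad \sum_jj|w_j|=r.
\end{equation}
The first two identities hold because
$\sum_{j=-r}^r(-1)^j\binom{2r}{r+j}j^{2a}=0$ for $0\le a<r$, a difference of order
$2r$ applied to a polynomial of lower degree. The third follows on summing
$2j\binom{2r}{r+j}=(r+j)\binom{2r}{r+j}-(r+j+1)\binom{2r}{r+j+1}$. The use of $j^2$
blocks, rather than $j$, keeps the weights from growing exponentially in $r$.
Such a choice of nodes is a known device in numerical extrapolation; see for
instance \citet{Low}.

\section{Assumptions for efficiency}\label{sec:ass}
\subsection{The semiparametric model}
Our first assumption combines Assumptions~1 and~2 of LSM, and our second is their
Assumption~4.

\begin{assumption}[Regular model]\label{a:model}
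The model is differentiable in quadratic mean at $P_0$ along local paths whose
scores are $\tau^\tr\dot\ell+g$, with $\tau\in\R^p$ and $g$ in a linear space of
nuisance scores. If $\tl$ is the residual of $\dot\ell$ after projection on the
closure of this space in $L_2(P_0)$, then $J=P_0\tl\tl^\tr$ is nonsingular.
\end{assumption}

\begin{assumption}[Efficient scores]\label{a:score}
$\int|\tl_mp_m^{1/2}-\tl p_0^{1/2}|^2\,\dd\mu\to0$.
\end{assumption}

An estimator is \emph{best regular} if it is regular along these paths and has
limit law $\mathrm N(0,J^{-1})$. Under Assumption~\ref{a:model}, $T_n$ is best
regular if and only if
\begin{equation}\label{eq:best}
\sqrt n(T_n-\theta_0)=\G_nJ^{-1}\tl+o_{P_0}(1);
\end{equation}
see \citet[Lemmas~25.23 and~25.25]{vdV98}. Assumption~\ref{a:score} implies
$J_m\to J$.

\subsection{The parametric approximations}
The next four assumptions are used only for the estimator~\eqref{eq:est}. In them
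$\rho>0$ and $K<\infty$ do not depend on $n$, and
$U(t)=\{\psi\in\mathbb C^{p+k}:|\psi-\psi_m|\le t\}$.

\begin{assumption}[Analyticity]\label{a:an}
The real points of $U(3\rho)$ belong to the parameter set, and $i_m$ is
nonsingular. For every $x$, the function $l(x;\cdot)$ extends holomorphically to a
neighbourhood of $U(3\rho)$, and $|l(x;\psi)|\le M(x)$ on $U(3\rho)$. The envelope
$M\ge1$, which may depend on $n$, satisfies $P_0e^{M/K}\le K$ and
$P_me^{M/K}\le K$.
\end{assumption}

Cauchy's estimate then gives
\begin{equation}\label{eq:cauchy}
|v^\tr\nabla l(x;\psi)|\le M(x)|v|/\rho\qquad\text{for }\psi\in U(2\rho).
\end{equation}
Hence we may differentiate under the integral sign, and obtain
$P_m\nabla l(\psi_m)=0$ and $P_m\nabla^2l(\psi_m)=-i_m$. From now on all measures
are complex measures $\nu$ with $\int M\,\dd|\nu|<\infty$. We give them the seminorm
\[
\|\nu\|=\sup_{\psi\in U(2\rho)}|\nu S(\psi)|,\qquad
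S(x;\psi)=i_m^{-1}\nabla l(x;\psi).
\]

\begin{assumption}[Stability]\label{a:stab}
$\|P_m\|\le K$, and each of the first $p$ columns of $i_m^{-1}$ has maximum norm at
most $K$.
\end{assumption}

The second requirement says that the least favourable directions of
$\mathcal P_m$ are bounded.

\begin{assumption}[Concentration]\label{a:conc}
There is a sequence $\eps_n=o(1/\log n)$ such that
\[
\big(\E_0\|\PP_N-P_0\|^{r+1}\big)^{1/(r+1)}\le\eps_n\sqrt{n/N}
\qquad\text{for }n/(2r^2)\le N\le n.
\]
\end{assumption}

\begin{assumption}[Approximation]\label{a:app}
With $\delta_n=\|P_0-P_m\|$ and $h_n^2=\int M^2(p_0^{1/2}-p_m^{1/2})^2\,\dd\mu$, we
have $\delta_n\to0$ and $\sqrt n\,h_n(h_n+\delta_n)\to0$.
\end{assumption}

Assumption~\ref{a:app} replaces contiguity. It holds when $h_n$ and $\delta_n$ are
$o(n^{-1/4})$, in which case $P_0^n$ and $P_m^n$ may be asymptotically singular.
Proposition~\ref{prop:cell} reduces Assumptions~\ref{a:an}--\ref{a:conc} to moment
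and eigenvalue bounds when $k\log^3n=o(n)$.

\section{Asymptotic efficiency}\label{sec:main}
The cost of passing from $P_m$ to $P_0$ is measured by the deterministic vector
\[
B_n=2\sqrt n\int\tl_m\,p_m^{1/2}\big(p_0^{1/2}-p_m^{1/2}\big)\,\dd\mu .
\]
It is an inner product between the efficient score and the approximation error.
Since these are nearly orthogonal, $B_n$ typically involves a product of two
approximation errors, and it can vanish far outside the contiguous range.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{a:model} and~\ref{a:score} hold. Suppose that either
\begin{enumerate}[label={\rm(\alph*)},itemsep=0pt]
\item $T_n$ is any estimator satisfying~\eqref{eq:linear}, and $P_0^n$ is contiguous
with respect to $P_m^n$; or
\item $T_n$ is the extrapolated sieve MLE~\eqref{eq:est}, and
Assumptions~\ref{a:an}--\ref{a:app} hold.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
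\sqrt n(T_n-\theta_0)=\G_nJ^{-1}\tl+J_m^{-1}B_n+o_{P_0}(1),
\end{equation}
and $T_n$ is best regular in $\mathcal P$ if and only if $B_n\to0$.
\end{theorem}

\begin{proof}
The last assertion follows from~\eqref{eq:main}, \eqref{eq:best} and $J_m\to J$.
Write $\Delta=p_0^{1/2}-p_m^{1/2}$ and let $\|\cdot\|_\mu$ be the norm of
$L_2(\mu)$. For every $g$ that is square integrable under $P_0$ and $P_m$,
\begin{equation}\label{eq:id}
P_0g=P_mg+2\int gp_m^{1/2}\Delta\,\dd\mu+\int g\Delta^2\,\dd\mu .
\end{equation}

\emph{Case} (a). The argument is a truncation in the style of
\citet[Proposition~A.10]{vdV88}. The Hellinger affinity of $P_0^n$ and $P_m^n$ is
$(1-\|\Delta\|_\mu^2/2)^n$. By contiguity it does not tend to zero along any
subsequence, so $n\|\Delta\|_\mu^2=O(1)$. In particular $B_n$ is bounded.

Let $f_n$, $f$ and $b_n$ be corresponding coordinates of $\tl_m$, $\tl$ and $B_n$.
For fixed $\tau>0$ the set $\{|f_n|>\tau\sqrt n\}$ has vanishing $P_m$-probability,
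and therefore vanishing $P_0$-probability. By Assumption~\ref{a:score} the
$P_m$-integral of $f_n^2$ over this set tends to zero. We can thus choose
$\tau_n\to0$ so slowly that
\[
\tau_n^{-2}\,P_mf_n^2\,1\{|f_n|>\tau_n\sqrt n\}\to0 .
\]
Put $g_n=f_n1\{|f_n|\le\tau_n\sqrt n\}$. The last display gives
$nP_m(g_n\ne f_n)\to0$, $\sqrt nP_mg_n\to0$ and $P_m(g_n-f_n)^2\to0$. By
contiguity, $\PP_nf_n=\PP_ng_n$ with $P_0^n$-probability tending to one. Moreover,
\[
\|(g_n-f)p_0^{1/2}\|_\mu\le\|g_np_m^{1/2}-fp_0^{1/2}\|_\mu
+\tau_n\sqrt n\|\Delta\|_\mu\to0,
\]
so $\G_ng_n=\G_nf+o_{P_0}(1)$. Since
$\sqrt n\int|g_n|\Delta^2\dd\mu\le\tau_nn\|\Delta\|_\mu^2\to0$,
identity~\eqref{eq:id} gives $\sqrt nP_0g_n=b_n+o(1)$. Hence
$\sqrt n\PP_n\tl_m=\G_n\tl+B_n+o_{P_0}(1)$. By contiguity the remainder
in~\eqref{eq:linear} is also $o_{P_0}(1)$, and~\eqref{eq:main} follows.

\emph{Case} (b). Proposition~\ref{prop:exp} below shows that
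\[
\sqrt n(T_n-\theta_0)=\G_nJ_m^{-1}\tl_m+\sqrt nJ_m^{-1}P_0\tl_m+o_{P_0}(1).
\]
By~\eqref{eq:cauchy} and Assumption~\ref{a:stab}, $|J_m^{-1}\tl_m|\le CM$. So
\eqref{eq:id} shows that the second term is $J_m^{-1}B_n+O(\sqrt nh_n^2)$. The same
bound gives $\|J_m^{-1}\tl_m\Delta\|_\mu\le Ch_n\to0$. Together with
Assumption~\ref{a:score}, this yields $J_m^{-1}\tl_m\to J^{-1}\tl$ in $L_2(P_0)$.
The first term is therefore $\G_nJ^{-1}\tl+o_{P_0}(1)$.
\end{proof}

\begin{remark}
Theorem~4.1 of LSM is a special case of (a). Their Assumption~3 states,
equivalently, that $\sqrt n(p_m^{1/2}-p_0^{1/2})\to\frac12gp_0^{1/2}$ in $L_2(\mu)$
for some $g$ with $P_0g\tl=0$. This implies contiguity and $B_n\to-P_0g\tl=0$.
Part~(a) also supplies the no-bias condition under plain contiguity that their
Remark~2 leaves unspecified.
\end{remark}

\begin{remark}
For arbitrary estimators, contiguity cannot be weakened. If it fails, there are
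events $A_n$ with $P_m^n(A_n)\to0$ and $P_0^n(A_n)\not\to0$. Adding $1_{A_n}$ to a
coordinate of $T_n$ preserves~\eqref{eq:linear}, but the two estimators cannot both
be consistent under $P_0$. Any result beyond contiguity must therefore use the
structure of the estimator, as (b) does.
\end{remark}

\section{Extrapolated sieve MLE}\label{sec:mle}
We regard the root of the likelihood equation as a holomorphic function of the
underlying measure. Cauchy's estimates then control the sampling error and the
passage from $P_m$ to $P_0$ at the same time. In this section $P_0$, and with it
$\theta_0$, may depend on $n$, as long as $\rho$ and $K$ do not. We fix one of the
first $p$ unit vectors $e\in\R^{p+k}$ and study the coordinate $e^\tr\psi$.

\subsection{The likelihood root as an analytic functional}
Put $\rho_1=\rho/\{4(1+K/\rho)\}$ and $c=\rho_1/16$.

\begin{lemma}\label{lem:root}
Let Assumptions~\ref{a:an} and~\ref{a:stab} hold, and let $\|\nu-P_m\|<4c$.
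\begin{enumerate}[label={\rm(\roman*)},itemsep=0pt]
\item The equation $\nu\nabla l(\psi)=0$ has exactly one root $\psi(\nu)$ in
$U(\rho_1)$. It satisfies $|\psi(\nu)-\psi_m|\le2\|\nu-P_m\|$, and it is real if
$\nu$ is. The matrix $H_\nu=-\nu\nabla^2l(\psi(\nu))$ is invertible, and
$|(H_\nu^{-1}-i_m^{-1})e|\le C\|\nu-P_m\|$.
\item Put $F(\nu)=e^\tr\psi(\nu)$ and
$\phi_\nu(x)=\nabla l(x;\psi(\nu))^\tr H_\nu^{-1}e$. Then $F$ is holomorphic along
complex lines in this ball, and its derivative at $\nu$ in direction $\sigma$ is
$\sigma\phi_\nu$.
\item We have $|\phi_\nu|\le CM$. If $\nu$ and $\nu'$ are within $3c$ of $P_m$, then
$|\phi_\nu-\phi_{\nu'}|\le CM\|\nu-\nu'\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots are the fixed points of $\Psi_\nu(\psi)=\psi+\nu S(\psi)$. Write
$\partial$ for the Jacobian in $\psi$. Cauchy's estimate gives
$|\sigma\,\partial S(\psi)|\le\|\sigma\|/\rho$ on $U(\rho)$ for any measure $\sigma$.
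Thus $\Id+P_m\partial S(\psi)$ is bounded by $1+K/\rho$ on $U(\rho)$, and it vanishes
at $\psi_m$. The Schwarz lemma, applied along lines through $\psi_m$, gives
\begin{equation}\label{eq:contr}
|\partial\Psi_\nu(\psi)|\le(1+K/\rho)\frac{|\psi-\psi_m|}{\rho}
+\frac{\|\nu-P_m\|}{\rho}\le\frac12\qquad\text{on }U(\rho_1).
\end{equation}
Also $|\Psi_\nu(\psi_m)-\psi_m|\le\|\nu-P_m\|<\rho_1/4$. So $\Psi_\nu$ is a contraction
of $U(\rho_1)$ into itself, which preserves real points when $\nu$ is real. This
proves the claims about $\psi(\nu)$. Next, $H_\nu=i_mA_\nu$ with
$A_\nu=\Id-\partial\Psi_\nu(\psi(\nu))$. By~\eqref{eq:contr}, $|A_\nu^{-1}|\le2$ and
$|A_\nu^{-1}-\Id|\le C\|\nu-P_m\|$. Since $H_\nu^{-1}e=A_\nu^{-1}i_m^{-1}e$ and
$|i_m^{-1}e|\le K$, we obtain the rest of (i), as well as $|H_\nu^{-1}e|\le2K$.

By the implicit function theorem and uniqueness, $t\mapsto\psi(\nu+t\sigma)$ is
holomorphic, with derivative $H_\nu^{-1}\sigma\nabla l(\psi(\nu))$ at zero. Because
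$H_\nu$ is symmetric, this gives (ii). From~\eqref{eq:cauchy} we get
$|\phi_\nu|\le2KM/\rho$. Finally, $\nu\mapsto\phi_\nu(x)$ is holomorphic along lines,
and every point of the segment from $\nu$ to $\nu'$ is the centre of an open ball
of radius $c$ within the domain. Cauchy's estimate completes the proof of (iii).
\end{proof}

Note that $F(P_m)=e^\tr\psi_m$, and that $\phi_{P_m}$ is the corresponding coordinate
of $J_m^{-1}\tl_m$. A single observation may have seminorm of order $k$. Part~(iii)
shows that its influence on $F$ is nevertheless bounded independently of $k$.

\subsection{Bias and variance}
Let $D=\|\PP_N-P_0\|$, and define the remainder
\[
R_N=\big\{F(\PP_N)-F(P_0)-(\PP_N-P_0)\phi_{P_0}\big\}\,1\{D\le c\}.
\]

\begin{lemma}\label{lem:mv}
Let Assumptions~\ref{a:an} and~\ref{a:stab} hold, with $\delta_n<c$ and $r\ge3$.
There is a polynomial $\Pi$ of degree less than $r$, with $\Pi(0)=0$ and not
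depending on $N$, such that for every $N$, with $\eps=(\E_0D^{r+1})^{1/(r+1)}$,
\[
|\E_0R_N-\Pi(1/N)|\le C(\eps/c)^{r+1},\qquad
\Var_0R_N\le C\eps^2/N+CN(\eps/c)^{r+1}.
\]
The constant $C$ depends only on $\rho$ and $K$.
\end{lemma}

\begin{proof}
Let $V_a(\sigma)$ be the $a$th Taylor coefficient at zero of
$t\mapsto F(P_0+t\sigma)$. This function is holomorphic for $|t|\,\|\sigma\|\le2c$,
where it stays within $8c$ of $e^\tr\psi_m$. Hence
$|V_a(\sigma)|\le8c\{\|\sigma\|/(2c)\}^a$ for all $\sigma$ and all $a\ge1$. Write
$V_a=V_a(\PP_N-P_0)$. On $\{D\le c\}$ we have $R_N=\sum_{a\ge2}V_a$, and elsewhere
$R_N=0$. Summing a geometric series in each case gives, everywhere,
\begin{equation}\label{eq:taylor}
|R_N|\le4c,\qquad\Big|R_N-\sum_{a=2}^rV_a\Big|\le C(D/c)^{r+1}.
\end{equation}

Differentiate the identity $(P_0+t\sigma)\nabla l(\psi(P_0+t\sigma))=0$ repeatedly at
$t=0$, and solve each time for the highest derivative, using $H_{P_0}^{-1}$. By
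induction, $V_a(\sigma)$ is a homogeneous polynomial of degree $a$ in the
$\sigma$-integrals of the finitely many partial derivatives of $l$ of order at most
$a$ at $\psi(P_0)$. For $\sigma=\PP_N-P_0$ these integrals are averages of centred
i.i.d.\ variables with moments of all orders. Expand a product of $a$ such
averages, and group the terms by which observation indices coincide. Terms in
which some index occurs only once have mean zero. The expectation is therefore a
linear combination, with coefficients free of $N$, of the numbers
$N^{-a}N(N-1)\cdots(N-b+1)$ with $1\le b\le a/2$. Each of these is a polynomial in
$1/N$ of degree less than $a$ without constant term. Taking
$\Pi(1/N)=\sum_{a=2}^r\E_0V_a$ in~\eqref{eq:taylor} proves the first bound.

For the second, let primes indicate that $X_1$ has been replaced by an independent
copy $X_1'$. The Efron--Stein inequality \citep[Theorem~3.1]{BLM} states that
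$\Var_0R_N\le\frac N2\E_0(R_N-R_N')^2$. If $D\vee D'\le c$, the segment
$\nu_t=\PP_N'+t(\PP_N-\PP_N')$ lies within $D\vee D'$ of $P_0$.
Lemma~\ref{lem:root} then gives
\[
|R_N-R_N'|=\Big|\int_0^1(\PP_N-\PP_N')(\phi_{\nu_t}-\phi_{P_0})\,\dd t\Big|
\le\frac CN\{M(X_1)+M(X_1')\}(D\vee D').
\]
By the Cauchy--Schwarz inequality and $r+1\ge4$, this event contributes at most
$C\eps^2/N^2$ to $\E_0(R_N-R_N')^2$. Its complement has probability at most
$2(\eps/c)^{r+1}$, and there we use $|R_N-R_N'|\le8c$.
\end{proof}

Let $\widehat J_n^{-1}$ be the upper left $p\times p$ block of the inverse observed
information $\{-\PP_n\nabla^2l\}^{-1}$, evaluated at the fit to the whole sample.

\begin{prop}\label{prop:exp}
Under Assumptions~\ref{a:an}--\ref{a:app},
\[
\sqrt n(\widehat\theta_n-\theta_0)=\G_nJ_m^{-1}\tl_m+\sqrt nJ_m^{-1}P_0\tl_m+o_{P_0}(1),
\qquad\widehat J_n^{-1}=J_m^{-1}+o_{P_0}(1).
\]
\end{prop}

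\begin{proof}
For a block of size $N=n'/j^2$, Assumption~\ref{a:conc} gives
$\eps\le\sqrt2j\eps_n$. Since $r\eps_n\to0$ and $r\ge\frac14\log n$, we have
$(\eps/c)^{r+1}\le n^{-4}$ for all $j\le r$ once $n$ is large. There are at most
$r^3$ blocks, so with probability tending to one $D\le c$ in every block.

On this event each fit equals $\psi(\PP_N)$, where $\PP_N$ is the empirical measure
of its block. In the concave case, a stationary point with nonsingular Hessian is
the unique maximiser. In the other case, $\psi(\PP_N)$ is within $\rho_1/4$ of
$\psi_m$ and all other roots are outside $U(\rho_1)$, so it is the nearest root as
soon as $|\tilde\psi-\psi_m|\le\rho_1/4$. The same applies to the whole sample, and
the claim about $\widehat J_n$ follows from Lemma~\ref{lem:root}(i).

Let $\bar R_j$ be the average of the $j^2$ independent remainders at level $j$.
Since $\sum_jw_j=1$, the chosen coordinate of $\widehat\theta_n$ equals
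\begin{equation}\label{eq:decomp}
F(P_0)+(\PP_{n'}-P_0)\phi_{P_0}+\sum_jw_j\bar R_j
\end{equation}
with probability tending to one. By~\eqref{eq:weights},
$\sum_jw_j\Pi(j^2/n')=0$. Lemma~\ref{lem:mv} thus shows that the last sum has
expectation $O(rn^{-4})$. It also gives
$\Var_0\bar R_j\le Cj^2\eps_n^2/n+Cn^{-3}$. By Minkowski's inequality
and~\eqref{eq:weights}, the standard deviation of the sum is at most
$Cr\eps_nn^{-1/2}+Crn^{-3/2}$. The sum is therefore $o_{P_0}(n^{-1/2})$.

It remains to move the first two terms of~\eqref{eq:decomp} from $P_0$ to $P_m$. By
Lemma~\ref{lem:root}(iii), $P_0(\phi_{P_0}-\phi_{P_m})^2\le C\delta_n^2$. As $n'/n\to1$,
this gives $\sqrt n(\PP_{n'}-P_0)\phi_{P_0}=\G_n\phi_{P_m}+o_{P_0}(1)$. Along the
segment $\nu_t=P_m+t(P_0-P_m)$, and using $P_m\phi_{P_m}=0$,
\[
|F(P_0)-F(P_m)-P_0\phi_{P_m}|
=\Big|\int_0^1(P_0-P_m)(\phi_{\nu_t}-\phi_{P_m})\,\dd t\Big|
\le C\delta_n\int M|p_0-p_m|\,\dd\mu .
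\]
The last integral is at most $2h_n$ by the Cauchy--Schwarz inequality, and
$\sqrt n\delta_nh_n\to0$.
\end{proof}

Taking $P_0=P_m$ in the proposition shows that, under the corresponding
assumptions, $\widehat\theta_n$ satisfies the hypothesis~\eqref{eq:linear} of LSM.

\subsection{Cellwise sieves}
Call a sieve \emph{cellwise} if $\gamma=(\gamma_1,\dots,\gamma_\kappa)$, with
$\gamma_j\in\R^q$ for a fixed $q$, and
\[
l(x;\psi)=\sum_{j=1}^\kappa l_j(x;\theta,\gamma_j).
\]
Piecewise polynomial regression has this form, as does the Cox model with a
piecewise constant log baseline hazard. The following result is proved in
Appendix~\ref{app:tech}.

\begin{prop}\label{prop:cell}
Consider a cellwise sieve with $k\log^3n=o(n)$, whose parameter set contains the
real points of $U(3\rho)$. Suppose that:
\begin{enumerate}[label={\rm(c\arabic*)},itemsep=0pt]
\item Each $l_j$ is holomorphic on a neighbourhood of $U(3\rho)$, and $|l_j|\le M_j$
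on $U(3\rho)$. The function $M=1+\sum_jM_j$ satisfies the moment bounds of
Assumption~\ref{a:an}. Further, $P_mM_j\le K/\kappa$ and
$P_0M_j^a\le a!K^a/\kappa$ for all integers $a\ge1$.
\item The eigenvalues of $J_m$ and of $\kappa i_{m,11}$ are at least $1/K$.
\end{enumerate}
Then Assumptions~\ref{a:an}--\ref{a:conc} hold, possibly with a larger $K$, and
$\delta_n\le C\kappa\max_j\int M_j|p_0-p_m|\,\dd\mu$.
\end{prop}

\section{Applications}\label{sec:app}
\subsection{Partially linear generalised linear models}
Let $X=(W,Y,Z)$ with $W\in\R^p$ and $Z\in[0,1]^d$. Given $(W,Z)$, the outcome $Y$ has
density $f(\cdot\mid t_0)$, where $t_0=\theta_0^\tr W+\eta_0(Z)$. Write
$\lambda(y,t)$ for $\log f(y\mid t)$, up to a term free of $t$, and $\lambda'$ for
its derivative in $t$. We assume the following about the family $f$.
\begin{enumerate}[label={\rm(f)}]
\item The function $\lambda(y,\cdot)$ is concave on $\R$, and the Fisher information
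$\mathcal I(t)$ is positive. Every compact interval $\mathcal T$ has a complex
neighbourhood on which all the $\lambda(y,\cdot)$ are holomorphic and bounded by
some $G(y)$, where $\sup_{t\in\mathcal T}\E(e^{G(Y)/K}\mid t)<\infty$ for some $K$.
\end{enumerate}
The logistic, probit and Poisson models satisfy (f), as does the Gaussian model
with known variance. The least favourable direction and the efficient score are
\[
b_0(Z)=\frac{\E\{W\mathcal I(t_0)\mid Z\}}{\E\{\mathcal I(t_0)\mid Z\}},\qquad
\tl=\{W-b_0(Z)\}\lambda'(Y,t_0).
\]
The H\"older norm of order $s$ is the largest of the supremum norms of the
derivatives up to order $\lceil s\rceil-1$, and of the H\"older constants, with
exponent $s-\lceil s\rceil+1$, of those of top order. Let $\mathcal C(s,s',L)$ be the
class of laws in the model for which:
\begin{itemize}[itemsep=0pt]
\item $|\theta_0|\le L$ and $|W|\le L$;
\item $Z$ has a density with values in $[1/L,L]$, and the eigenvalues of
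$\E\,\Var(W\mid Z)$ are at least $1/L$;
\item $\eta_0$ and the coordinates of $b_0$ have H\"older norms at most $L$, of orders
$s>0$ and $s'>0$ respectively.
\end{itemize}
Divide $[0,1]^d$ into $\kappa=\lceil(n/\log^4n)^{1/d}\rceil^d$ equal cubes, and let the
sieve consist of the functions that are polynomials of degree at most
$\lfloor d/2\rfloor$ on each cube. The law of $(W,Z)$ factors out of the likelihood,
which is concave. Thus $\widehat\theta_n$ is computed from at most $r^3$ ordinary
regression fits, and depends on none of $s$, $s'$ and $L$.

\begin{theorem}\label{thm:glm}
Assume {\rm(f)}, $s>d/4$ and $s+s'>d/2$. Then, along every sequence of laws
$P_0\in\mathcal C(s,s',L)$,
\[
\sqrt n(\widehat\theta_n-\theta_0)=\G_nJ^{-1}\tl+o_{P_0}(1),\qquad
\widehat J_n=J+o_{P_0}(1).
\]
Hence $\widehat\theta_n$ is best regular at every member of the class, and
$\sqrt nJ^{1/2}(\widehat\theta_n-\theta_0)$ converges in law to $\mathrm N(0,\Id)$
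uniformly over the class.
\end{theorem}

The proof is in Appendix~\ref{app:glm}. The classical analyses of these models
\citep{SW,MvdG} rest on a nuisance rate $o(n^{-1/4})$, which is unattainable for
$s\le d/2$. A contiguous sieve with $k\le n$ cannot cover the class when $s<d/2$.
The Gaussian model is exceptional: its likelihood is quadratic, and least squares
needs no bias correction \citep{DN}. The new content of Theorem~\ref{thm:glm} lies
in the nonlinear models.

\subsection{The exact threshold in the logistic model}
In the logistic model, smoothness of $b_0$ cannot compensate for roughness of
$\eta_0$, and the strict inequality $s>d/4$ is needed.

\begin{theorem}\label{thm:lower}
Consider the logistic model with $p=1$. Let $L\ge5$, $s\le d/4$ and $s'>0$. There is
no sequence of estimators $T_n$, and no bounded function $\sigma(P)>0$, such that
\begin{equation}\label{eq:unif}
\sup_{P\in\mathcal C(s,s',L)}\ \sup_{x\in\R}
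\Big|P^n\big\{\sqrt n(T_n-\theta(P))\le x\sigma(P)\big\}-\Phi(x)\Big|\to0 .
\end{equation}
Consequently, for $s'\ge d/4$, an estimator satisfying~\eqref{eq:unif} with the
efficient standard deviation $\sigma=J^{-1/2}$ exists if and only if $s>d/4$.
\end{theorem}

The proof, in Appendix~\ref{app:lower}, uses the random-sign method of \citet{BR},
\citet{BM} and \citet{Robins09}. The nuisance functions in it lie within
$O(n^{-1/4})$ of zero, and in a linear space of dimension $O(n)$. For uniform
efficiency, therefore, neither the exponent $1/4$ in the approximation error nor
the exponent $1$ in the dimension can be improved by any estimator.

\section{Conclusion}\label{sec:concl}
Efficiency in growing parametric models is governed by the single quantity $B_n$,
both for contiguous sieves and, after extrapolation, well beyond them. The second
case has a price. It concerns a bias-corrected estimator rather than the MLE
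itself, and it needs an analytic likelihood with exponential moments. We do not
claim that the factor $\log^3n$ is optimal, and our lower bound does not address
the condition $s+s'>d/2$ when $s>d/4$.

\appendix
\section{Technical results}\label{app:tech}
\begin{proof}[Proof of Proposition~\ref{prop:cell}]
\emph{Stability.} By (c2), $i_m$ is nonsingular, so Assumption~\ref{a:an} holds. Let
$\Lambda$ be the diagonal matrix with entries $1$ for $\theta$ and $\kappa$ for
$\gamma$, so that
\[
\Lambda i_m=\begin{pmatrix}i_{m,00}&i_{m,01}\\ \kappa i_{m,10}&\kappa i_{m,11}\end{pmatrix}.
\]
Since $i_m=-P_m\nabla^2l(\psi_m)$, Cauchy's estimate shows that the entries of
$i_{m,01}$ are $O(1/\kappa)$. Thus $|i_{m,01}|$ and $|\kappa i_{m,10}|$ are bounded.
The matrix $\kappa i_{m,11}$ is block diagonal with blocks of size $q$, so
$|(\kappa i_{m,11})^{-1}|\le C$ by (c2). Its Schur complement is $J_m$, and
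$|J_m^{-1}|\le C$. Block inversion gives $|(\Lambda i_m)^{-1}|\le C$. The first $p$
columns of $i_m^{-1}$ are those of $(\Lambda i_m)^{-1}$, and so are bounded. As
$S=(\Lambda i_m)^{-1}\Lambda\nabla l$, every measure $\nu$ satisfies
\begin{equation}\label{eq:normbound}
\|\nu\|\le C\sup_{\psi\in U(2\rho)}|\nu\Lambda\nabla l(\psi)|
\le C\kappa\max_j\int M_j\,\dd|\nu| .
\end{equation}
This proves Assumption~\ref{a:stab} and the bound on $\delta_n$.

\emph{Concentration.} Let $g(x;\psi)$ be a coordinate of $\Lambda\nabla l$. On
$U(2\rho)$ it depends on $d_g$ coordinates of $\psi$, and satisfies
$P_0|g(\psi)|^a\le a!C^a\beta_g^{a-1}$ for all $a\ge1$. Here $(d_g,\beta_g)=(p+q,\kappa)$
for a $\gamma$-coordinate, and $(d_g,\beta_g)=(p+k,1)$ for a $\theta$-coordinate. In
both cases $d_g\beta_g\le C\kappa$. Bernstein's inequality under this moment
condition \citep[Theorem~2.10]{BLM}, applied to real and imaginary parts, gives for
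each fixed $\psi$ and $t>0$
\[
P_0^N\Big\{|(\PP_N-P_0)g(\psi)|>C\big(\sqrt{\beta_gt/N}+\beta_gt/N\big)\Big\}\le4e^{-t}.
\]
The projection of $U(2\rho)$ on the $d_g$ relevant coordinates has a $(1/n)$-net with
at most $(Cn)^{2d_g}$ points. Take $t=u+Cd_g\log n$, and apply a union bound over the
nets and over the $p+k\le n$ functions $g$. With probability at least $1-e^{-u}$,
all the deviations on the nets are at most $C(\sqrt y+y)$, where
$y=\kappa(u+\log n)/N$. Since $r+1\le C\log n$, the $L_{r+1}$ norm of their maximum is
at most $C(\sqrt{y_0}+y_0)$, where $y_0=\kappa\log n/N$.

By Cauchy's estimate $g(x;\cdot)$ is Lipschitz on $U(2\rho)$ with constant
$C\kappa M(x)$. The discretisation error is thus at most
$C\kappa n^{-1}(\PP_N+P_0)M$, whose $L_{r+1}$ norm is at most
$C\kappa r/n\le Cy_0$. For $N\ge n/(2r^2)$ we have $y_0\le C\kappa\log^3n/n\to0$.
By~\eqref{eq:normbound}, Assumption~\ref{a:conc} holds with
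$\eps_n=C(\kappa\log n/n)^{1/2}=o(1/\log n)$.
\end{proof}

\section{The applications}
\subsection{Proof of Theorem~\ref{thm:glm}}\label{app:glm}
All constants below are uniform over the class. By (f) and Cauchy's estimate, each
derivative of $\lambda(y,\cdot)$ is bounded by a multiple of $G(y)$ on compact
intervals. Hence $\mathcal I$ is Lipschitz and bounded away from zero there, and the
model is differentiable in quadratic mean along
$(\theta_0+\tau/\sqrt n,\eta_0+b/\sqrt n)$ for smooth $b$. The scores are
$\{\tau^\tr W+b(Z)\}\lambda'(Y,t_0)$, and projection gives the stated $\tl$. Scores
for the law of $(W,Z)$ are orthogonal to these and do not affect $\tl$. The
eigenvalues of $J$ are bounded below, by the condition on $\E\,\Var(W\mid Z)$. So
Assumption~\ref{a:model} holds.

Replacing $s$ and $s'$ by their minima with $\lfloor d/2\rfloor+1$ preserves the two
inequalities of the theorem, so we may assume that neither exceeds this number.
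Taylor expansion on each cube gives sieve functions $\eta_m$ and $\bar b$ with
\[
\sup|\eta_m-\eta_0|\le u_n=C\kappa^{-s/d},\qquad
\sup|\bar b-b_0|\le v_n=C\kappa^{-s'/d},
\]
and $\sqrt n\,u_n(u_n+v_n)\to0$. Let $P_m$ have parameters $(\theta_0,\eta_m)$ and the
same covariate law as $P_0$, and put $t_m=\theta_0^\tr W+\eta_m(Z)$.

\emph{The sieve conditions.} On the $j$th cube $V_j$, use as basis $\beta_j$ the
monomials in coordinates rescaled to $[0,1]^d$. Then
$l_j=1\{z\in V_j\}\lambda(y,\theta^\tr w+\beta_j(z)^\tr\gamma_j)$. On $U(3\rho)$ the
second argument is within $C\rho$ of $t_m$, which lies in a fixed compact interval.
For small $\rho$, condition (c1) holds with $M_j=G(y)1\{z\in V_j\}$, because
$P_0(Z\in V_j)\le L/\kappa$. Each block of $\kappa i_{m,11}$ is bounded below by a
positive multiple of the fixed Gram matrix of the monomials on $[0,1]^d$. For
$a\in\R^p$,
\[
a^\tr J_ma=\min_g\E\,\mathcal I(t_m)\{a^\tr W-g(Z)\}^2
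\ge C^{-1}a^\tr\{\E\,\Var(W\mid Z)\}a,
\]
the minimum being over the sieve. So (c2) holds, and Proposition~\ref{prop:cell}
applies. Integrating $\partial_tf=\lambda'f$ and
$\partial_tf^{1/2}=\frac12\lambda'f^{1/2}$ between $t_m$ and $t_0$ gives
$\int M_j|p_0-p_m|\,\dd\mu\le Cu_n/\kappa$ and $h_n\le Cu_n$. Hence
$\delta_n+h_n\le Cu_n$, and Assumption~\ref{a:app} holds.

\emph{The efficient scores.} We have $\tl_m=\{W-b_m(Z)\}\lambda'(Y,t_m)$, where $b_m$
is the least squares projection of $W$ on the sieve with weight $\mathcal I(t_m)$.
It is uniformly bounded, since $|i_{m,11}^{-1}i_{m,10}|\le C$ by
Appendix~\ref{app:tech}. Work with one coordinate at a time, and put
$g=b_m-\bar b$. The normal equations and the definition of $b_0$ give
\[
\E\,\mathcal I(t_m)g^2=\E\,\mathcal I(t_m)g\,(W-\bar b)
=\E\,\mathcal I(t_0)g\,(b_0-\bar b)+O\big(u_n\|g\|_{L_2(P_0)}\big).
\]
Therefore $\|b_m-b_0\|_{L_2(P_0)}\le C(u_n+v_n)$. It follows that
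$\|\tl_m-\tl\|_{L_2(P_0)}\to0$ and $J_m-J\to0$.

\emph{The bias.} A second-order expansion of $t\mapsto\E\{\lambda'(Y,t_m)\mid t\}$
about $t_m$, where it vanishes, gives
$\E_0\{\lambda'(Y,t_m)\mid W,Z\}=\mathcal I(t_0)(\eta_0-\eta_m)(Z)+O(u_n^2)$.
Conditioning on $Z$,
\[
P_0\tl_m=\E\,\mathcal I(t_0)(b_0-b_m)(\eta_0-\eta_m)+O(u_n^2)
=O\{u_n(u_n+v_n)\}=o(n^{-1/2}).
\]
Proposition~\ref{prop:exp} now gives both expansions along any sequence in the
class. Best regularity follows from~\eqref{eq:best}. Since $|\tl|\le CG$, Lyapunov's
central limit theorem applies along any such sequence, which gives the uniform
convergence. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
Let $\pi(t)=1/(1+e^{-t})$, so that $\mathcal I=\pi'$. For $w,y\in\{0,1\}$ define a table
of probabilities by
\[
Q_{wy}(t)=\frac{1+\exp\{(2y-1)(w+t)\}}{\Sigma(t)},
\]
where $\Sigma(t)$ normalises. Suppose that $Z$ is uniform and that $(W,Y)$ given $Z$
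has table $Q(\eta(Z))$. Then $Y$ follows the logistic model with $\theta=1$ and
nuisance $\eta$. The conditional probability of $W=w$ is proportional to
$1/\pi'(w+\eta(Z))$, so $b_0\equiv1/2$. Under $Q(0)$ the variance of $W$ exceeds $1/5$.

\emph{The two hypotheses.} Take a smooth $\chi$ supported in $(-1,1)^d$ with
$\sum_{j\in\mathbb Z^d}\chi(z-j)^2\equiv1$. Such a function is obtained by normalising
any bump function that is supported there and positive on $[-1/2,1/2]^d$. Fix
$\zeta\ge1$, and put $g=\lceil(\zeta n)^{1/d}\rceil$ and $\alpha=\alpha_0g^{-d/4}$. For
independent uniform signs $\omega_j$, let
\[
\eta_\omega(z)=\alpha\sum_{j\in\{0,\dots,g\}^d}\omega_j\chi(gz-j),
\]
and let $P_\omega$ be the law just described with $\eta=\eta_\omega$. The H\"older norm
of $\eta_\omega$ is at most $C\alpha g^s\le C\alpha_0$. We can thus choose
$\alpha_0>0$, independently of $\zeta$, so that all $P_\omega$ belong to
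$\mathcal C(s,s',L)$ for large $n$.

Under the second hypothesis $P_*$, let $Z$ be uniform and independent of $(W,Y)$,
which has table $Q(0)+\frac12\alpha^2Q''(0)$. This is a logistic model with constant
$\eta_0$ and $b_0$, and it belongs to the class for large $n$. Its parameter
$\theta_*$ is the log odds ratio of the table. Differentiating
$\sum(-1)^{w+y}\log Q_{wy}(t)\equiv1$ twice, and using
$Q_{wy}'/Q_{wy}=\pi(w+t)-1+y-\Sigma'/\Sigma$, we find at $t=0$
\[
\sum(-1)^{w+y}\frac{Q_{wy}''}{Q_{wy}}
=\sum(-1)^{w+y}\Big(\frac{Q_{wy}'}{Q_{wy}}\Big)^2=2\{\pi(1)-\pi(0)\}.
\]
With $\tau=\pi(1)-\pi(0)>0$, it follows that $\theta_*=1+\tau\alpha^2+O(\alpha^4)$. Hence
\begin{equation}\label{eq:sep}
\sqrt n(\theta_*-1)\to\tau\alpha_0^2\zeta^{-1/2}.
\end{equation}

\emph{Their distance.} Put $\Delta_\omega=\dd P_\omega/\dd P_*-1$, and let $\E$ denote the
average over the signs. For every $z$ we have $|\eta_\omega(z)|\le C\alpha$,
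$\E\,\eta_\omega(z)=0$ and $\E\,\eta_\omega(z)^2=\alpha^2$. Taylor's theorem gives
$|\Delta_\omega|\le C\alpha$ and $|\E\,\Delta_\omega|\le C\alpha^3$. For the mixture
$\bar P=\E\,P_\omega^n$ and an independent copy $\omega'$ of $\omega$,
\[
P_*^n\Big(\frac{\dd\bar P}{\dd P_*^n}\Big)^2
=\E\,(1+P_*\Delta_\omega\Delta_{\omega'})^n
\le\E\exp(nP_*\Delta_\omega\Delta_{\omega'}).
\]
The exponent has mean $nP_*(\E\,\Delta_\omega)^2\le Cn\alpha^6\to0$. Split
$P_*\Delta_\omega\Delta_{\omega'}$ into its contributions from the $g^d$ cubes of side
$1/g$. Each is bounded by $C\alpha^2g^{-d}$ and depends only on the signs at the
vertices of its cube. Sorting the cubes by the parities of their coordinates gives
$2^d$ classes, within each of which the contributions are independent. H\"older's
inequality across classes, and Hoeffding's lemma within them, bound the last
display by
\[
\exp\{Cn^2\alpha^4g^{-d}+o(1)\}\le\exp\{C\zeta^{-2}+o(1)\}.
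\]
The total variation distance between $\bar P$ and $P_*^n$ is therefore at most
$C/\zeta+o(1)$, with $C$ independent of $\zeta$.

\emph{The contradiction.} Suppose that~\eqref{eq:unif} holds with
$\sigma\le\bar\sigma$. Then $\bar P(T_n\le1)\to1/2$, whereas~\eqref{eq:sep} gives
$P_*^n(T_n\le1)\le\Phi(-\tau\alpha_0^2\zeta^{-1/2}/\bar\sigma)+o(1)$. So
\[
\tfrac12-\Phi\big(-\tau\alpha_0^2\zeta^{-1/2}/\bar\sigma\big)\le C/\zeta
\qquad\text{for all }\zeta\ge1 .
\]
The left side is of exact order $\zeta^{-1/2}$ as $\zeta\to\infty$, so this is
impossible. The final assertion of the theorem follows from
Theorem~\ref{thm:glm}, because $J^{-1/2}$ is bounded on the class, and $s>d/4$ together
with $s'\ge d/4$ implies $s+s'>d/2$. \qed

\end{document}
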